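\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\hR}{\hat{R}}
\newcommand{\hX}{\hat{X}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Curvature of the second kind and harmonic curvature]{Curvature of the second kind \\ and a question of Fu, Lu and Dai}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete $n$-manifolds with harmonic Weyl tensor whose curvature operator of the second kind is $(n+\frac{n-2}{n})$-non-negative, and show that they are locally conformally flat, with the single exception of the complex projective plane. This answers a question of Fu, Lu and Dai: a closed manifold with harmonic curvature and $(n+\frac{n-2}{n})$-positive curvature operator of the second kind is a spherical space form. It also proves a sphere conjecture of X.~Li for metrics with harmonic Weyl tensor. In both sphere theorems the constant is optimal in every dimension.
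\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Let $R$ be an algebraic curvature tensor on a Euclidean space $(V,g)$ of dimension $n\geq 3$. Besides acting on two-forms, $R$ defines a bilinear form on the space $S^2(V)$ of symmetric two-tensors,
\begin{equation} \label{second}
\hR(h,h') = \sum_{i,j,k,l} R_{iklj}\, h_{ij}\, h'_{kl}.
\end{equation}
Its restriction to the trace-free tensors $S^2_0(V)$ is the {\em curvature operator of the second kind}. Let $\nu_1\leq\dots\leq\nu_N$ be the eigenvalues of this restriction, where $N=\frac12(n-1)(n+2)$. For a real number $k\in[1,N)$ set
\[
\Sigma_k = \nu_1+\dots+\nu_{\lfloor k\rfloor} + (k-\lfloor k\rfloor)\,\nu_{\lfloor k\rfloor+1}.
\]
One calls $\hR$ {\em $k$-positive} if $\Sigma_k>0$, and {\em $k$-non-negative} if $\Sigma_k\geq0$. On a manifold these conditions are imposed at every point.

Nishikawa \cite{Nis86} conjectured that a closed manifold with $\hR>0$ is diffeomorphic to a spherical space form. Cao, Gursky and Tran \cite{CGT} proved this for two-positive $\hR$. Li \cite{Li24} relaxed their hypothesis to three-positivity, and Cheng--Wang \cite{CW} to $\frac{10}{3}$-positivity. The product $S^{n-1}\times S^1$ limits how far one can go: it is $k$-positive exactly when $k$ exceeds
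\[
k_n := n+\frac{n-2}{n} = \frac{2N}{n}.
\]
Li \cite{Li22} showed that $k_n$-positivity implies positive Ricci curvature, and he expects $k_n$ to be the true threshold:

\begin{conjecture} \label{LiConj}
A closed $n$-manifold with $k_n$-positive $\hR$ is diffeomorphic to a spherical space form.
\end{conjecture}

A metric has {\em harmonic curvature} if its curvature tensor is divergence-free. This class contains the Einstein metrics, their products, and the locally conformally flat metrics of constant scalar curvature. For such metrics one looks for an isometry instead of a diffeomorphism, and Fu, Lu and Dai \cite{FLD} posed the following problem:

\begin{question} \label{FLDQ}
Must a closed $n$-manifold with harmonic curvature and $k_n$-positive $\hR$ be a spherical space form?
\end{question}

The case $\hR>0$ is due to Kashiwada \cite{Kas93}. After work in \cite{DF, DFY, FLD, FL1}, the best general result is that of Fu and Lu \cite{FL2}, who obtained constant curvature when $\hR$ is $\frac{3(n-1)}{4}$-non-negative. Li and Petersen \cite{LP} settled the Einstein case of Question \ref{FLDQ}, in fact with a constant asymptotic to $\frac54 n$. Since that constant lies above $k_n$ for $n \geq 5$, their theorem does not extend to harmonic curvature.

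Our first result answers Question \ref{FLDQ} in all dimensions, and also determines the borderline cases:

\begin{theorem} \label{Main1}
Let $(M,g)$ be a complete manifold of dimension $n\geq3$ with harmonic curvature. If $\hR$ is $k_n$-positive, then $(M,g)$ has constant positive sectional curvature. If $\hR$ is $k_n$-non-negative, then up to scaling $(M,g)$ is flat, a spherical space form, a quotient of the cylinder $S^{n-1}\times\mathbb{R}$, or $\CP^2$ with the Fubini--Study metric.
\end{theorem}

We deduce this from a theorem in which only the Weyl tensor $W$ is assumed to be harmonic:

\begin{theorem} \label{Main2}
Let $(M,g)$ be a complete manifold of dimension $n\geq5$ with harmonic Weyl tensor. If $\hR$ is $k_n$-non-negative, then $W\equiv0$. Consequently, $(M,g)$ is flat, or a quotient of a round cylinder, or globally conformal to $\mathbb{R}^n$ or to a spherical space form.
\end{theorem}

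The vanishing of $W$ was previously known when $\hR$ is $\frac{3(n-1)}{4}$-non-negative and $|W|$ is bounded \cite{FL2}. To describe the proof, we introduce the curvature term of the Bochner formula for $W$.

\begin{definition}
For an algebraic curvature tensor $R$ and an algebraic Weyl tensor $X$, let
\begin{equation} \label{Qdef}
\cQ(R,X) = 2\Rc_{ij}X_{ipqr}X_{jpqr} - R_{ijkl}X_{ijpq}X_{klpq} - 4R_{ijkl}X_{ipkq}X_{jplq},
\end{equation}
where $\Rc$ is the Ricci tensor of $R$ and repeated indices are summed.
\end{definition}

Theorem \ref{Main2} rests on a pointwise inequality, in which $S$ denotes the scalar curvature:

\begin{theorem} \label{Main3}
For each $n\geq5$ there is $\varepsilon_n>0$ with the following property. If $\hR$ is $k_n$-non-negative, then $\cQ(R,X)\geq\varepsilon_n S\,|X|^2$ for every algebraic Weyl tensor $X$.
\end{theorem}

We use the idea of \cite{CGT}: evaluate $\hR$ on a suitable family of trace-free symmetric tensors, and let the symmetries of $R$ collapse the sum to the quantity one wants to control. There the quantity is isotropic curvature. Here it is $\cQ(R,X)$, and the family is encoded in a quadratic form on $S^2_0(V)$ built from $X$. We start from the form used in \cite{FL2, LP} and add a totally symmetric, trace-free four-tensor. Such a tensor pairs to zero with $\hR$ for {\em every} $R$, just as a four-form does with the usual curvature operator in Thorpe's trick \cite{Tho71}.

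That combining different expressions for $\cQ$ improves the estimate was discovered, for Einstein metrics, by Li and Petersen \cite{LP}, and we use their splitting of $X$ into components. Our form contains an additional term, negative when $n<8$, which accounts for the trace-free Ricci tensor.

In higher dimensions the same form gives slightly more. Let $\bar\nu$ be the mean of the $\nu_a$. The inequality
\begin{equation} \label{cone}
\nu_1+\dots+\nu_n\geq-\bar\nu
\end{equation}
is one of the cone conditions of \cite{Li25}. It is implied by $k_n$-non-negativity, and equality holds on the cylinder.

\begin{theorem} \label{Main4}
If $n\geq8$, then $k_n$-non-negativity may be replaced by \eqref{cone} in Theorems \ref{Main1}, \ref{Main2} and \ref{Main3}.
\end{theorem}

\subsection{Dimension four}
Theorem \ref{Main3} fails for $n=4$, because $k_4=\frac92$ and $\CP^2$ is $\frac92$-non-negative. With the normal form for $\hR$ found in \cite{CGT}, we show that there is no other exception to Theorem \ref{Main2}:

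\begin{theorem} \label{Main5}
Let $(M^4,g)$ be complete with harmonic Weyl tensor, and suppose $\hR$ is $\frac92$-non-negative. Then either the conclusion of Theorem \ref{Main2} holds, or $(M^4,g)$ is homothetic to $\CP^2$ with the Fubini--Study metric.
\end{theorem}

For closed $M^4$ this is essentially the known argument for non-negative isotropic curvature; compare \cite{MW93, Li22}. The non-compact case requires a Liouville theorem, Lemma \ref{Liouville}.

Theorems \ref{Main2} and \ref{Main5} show that Conjecture \ref{LiConj} holds for metrics with harmonic Weyl tensor, and that the diffeomorphism can be taken to be conformal. We do not address the conjecture for general metrics. The examples in Section \ref{Examples} show that for any $k>k_n$, a closed manifold with harmonic curvature and $k$-positive $\hR$ need not even be locally symmetric.

\medskip

Section \ref{Sec2} fixes notation and lists the results we quote. Theorem \ref{Main3} is proved in Section \ref{Sec3}, and its four-dimensional substitute in Section \ref{Sec4}. The remaining theorems are proved in Section \ref{Sec5}.

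\section{Preliminaries} \label{Sec2}

\subsection{Notation and conventions}
The following will be used throughout.

\begin{itemize}
\item Manifolds are connected and without boundary. Components refer to an orthonormal basis $\{e_i\}$, and $R_{ijij}$ is the sectional curvature of the plane spanned by $e_i$ and $e_j$.

\item $\rho$ denotes the smallest eigenvalue of $\Rc$.

\item Norms are full tensor norms. Thus $\langle h,h'\rangle=\tr(hh')$ on $S^2(V)$, and $|X|^2=\sum X_{ijkl}^2$.

\item An {\em algebraic Weyl tensor} is an algebraic curvature tensor $X$ with zero Ricci contraction. It acts on $S^2(V)$ by $(\hX h)_{ij}=\sum_{k,l} X_{iklj}h_{kl}$, and $\hX g=0$.

\item A quadratic form $F(h)$ and its polarization $F(h,h')$ are denoted by the same letter.
\end{itemize}

\subsection{Partial sums of eigenvalues}
We pass from $\Sigma_k$ to weighted sums by the standard weight principle; see \cite{PW21, NPW}. We regard $\hR$ as a self-adjoint operator on $S^2_0(V)$.

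\begin{lemma} \label{weight}
Let $\Pi$ be a self-adjoint operator on $S^2_0(V)$ with $0\leq\Pi\leq1$ and $\tr\Pi=k$. Then $\tr(\Pi\hR)\geq\Sigma_k$. If equality holds, then $\hR h=\nu_{\lceil k\rceil}h$ for every eigenvector $h$ of $\Pi$ whose eigenvalue lies in $(0,1)$.
\end{lemma}

\begin{proof}
Let $\{h^a\}$ be an orthonormal eigenbasis of $\hR$, and put $w_a=\langle\Pi h^a,h^a\rangle$ and $\nu=\nu_{\lceil k\rceil}$. Then
\[
\tr(\Pi\hR)-\Sigma_k=\sum_{\nu_a>\nu}w_a(\nu_a-\nu)+\sum_{\nu_a<\nu}(1-w_a)(\nu-\nu_a)\geq0.
\]
In the case of equality, each $h^a$ with $\nu_a\neq\nu$ lies in $\ker\Pi$ or in $\ker(1-\Pi)$, and so is orthogonal to $h$.
\end{proof}

Taking weight $1$ on the first $n$ eigenvectors of $\hR$ and weight $\frac{1}{N+1}$ on the others shows that $k_n$-non-negativity implies \eqref{cone}.

\begin{lemma} \label{basic}
Suppose $\hR$ is $k_n$-non-negative, or more generally satisfies \eqref{cone}. Then $\Rc\geq0$ and $|R|\leq C(n)\,S$.
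\end{lemma}

\begin{proof}
The first statement is \cite[Theorem 1.6]{Li22}, and \cite[Proposition 1.4]{Li25} in the case of \eqref{cone}. For the second, recall that $\bar\nu=\frac{S}{n(n-1)}$. We have $\Sigma_n\leq n\bar\nu$, with equality only if all the $\nu_a$ coincide. So if \eqref{cone} holds and $S\leq0$, then all $\nu_a$ vanish. Every sectional curvature is a value of $\hR$ on $S^2_0(V)$, hence $R=0$. Therefore $S$ has a positive minimum on the compact set of unit tensors satisfying \eqref{cone}.
\end{proof}

\subsection{Harmonic Weyl tensor}
A metric has harmonic curvature if and only if its Cotton tensor vanishes and $S$ is constant. For $n=3$ the vanishing of the Cotton tensor means local conformal flatness. For $n\geq4$ it is equivalent to $\operatorname{div}W=0$, and $W$ is then called {\em harmonic}. In this case $W$ satisfies the second Bianchi identity, and one has the Bochner formula (see \cite{Tra17} or \cite[Section 3]{FL2})
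\begin{equation} \label{Bochner}
\tfrac12\Delta|W|^2=|\nabla W|^2+\cQ(R,W).
\end{equation}

Once $W$ is known to vanish we appeal to the following theorem, which builds on work of Zhu \cite{Zhu94}.

\begin{theorem}[Carron--Herzlich \cite{CH06}] \label{CH}
A complete locally conformally flat manifold of dimension $n\geq3$ with $\Rc\geq0$ is flat, or locally isometric to the product of a round sphere and a line, or globally conformal to $\mathbb{R}^n$ or to a spherical space form.
\end{theorem}

\section{Curvature of the second kind and the Bochner formula} \label{Sec3}

In this section we prove Theorem \ref{Main3}. We first write $\cQ(R,X)$ as a weighted sum of the eigenvalues of $\hR$, and then bound the weights.

\subsection{The weights}
Fix an algebraic Weyl tensor $X$. With repeated indices summed, let $P_{ij}=X_{ipqr}X_{jpqr}$, and define quadratic forms on $S^2(V)$ by
\[
F_1(h)=P_{ij}h_{ik}h_{jk},\quad F_2(h)=X_{ijpq}X_{klpq}h_{ik}h_{jl},\quad F_3(h)=X_{ipkq}X_{jplq}h_{ij}h_{kl}.
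\]
If $h=\operatorname{diag}(a_1,\dots,a_n)$, then
\begin{equation} \label{Fdiag}
F_1=\sum a_i^2X_{ijkl}^2,\qquad F_2=\sum a_ia_jX_{ijkl}^2,\qquad F_3=\sum a_ia_kX_{ijkl}^2.
\end{equation}
For $h\in S^2_0(V)$ we set
\begin{align}
\cB_0(h)&=2(n-1)F_1(h)+\frac{3n+4}{2}F_2(h)-2nF_3(h)+(n+4)|\hX h|^2, \label{B0def}\\
\cB(h)&=\cB_0(h)+\frac{3}{n+2}|X|^2|h|^2. \label{Bdef}
\end{align}

\begin{proposition} \label{identity}
Let $R$ be any algebraic curvature tensor, and let $\{h^a\}$ be an orthonormal eigenbasis of $\hR$ on $S^2_0(V)$. Then
\[
\frac{n+2}{2}\,\cQ(R,X)=\sum_{a=1}^N\nu_a\,\cB(h^a),\qquad \sum_{a=1}^N\cB(h^a)=2N|X|^2.
\]
\end{proposition}

\begin{proof}
For a quadratic form $F$ on all of $S^2(V)$, let $[F]=\sum_{a,b}\hR(s^a,s^b)F(s^a,s^b)$, where $\{s^a\}$ is any orthonormal basis of $S^2(V)$. This is linear in $F$, and by \eqref{second}
\begin{equation} \label{monomial}
[h_{ij}h_{kl}]=-\tfrac12(R_{ikjl}+R_{iljk}).
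\end{equation}
Write $I_1=R_{ijkl}X_{ijpq}X_{klpq}$ and $I_2=R_{ijkl}X_{ipkq}X_{jplq}$. By the first Bianchi identity,
\begin{equation} \label{Ydef}
X_{ipkq}=Y^{pq}_{ik}+\tfrac12X_{ikpq},\qquad\text{where } Y^{pq}_{ik}=\tfrac12(X_{ipkq}+X_{kpiq}),
\end{equation}
is the splitting of $X_{ipkq}$ into its symmetric and skew parts in $(i,k)$. The same identity shows that $R_{iljk}=R_{ikjl}-R_{ijkl}$, and that the part of $R_{ilkj}$ which is skew in $(i,j)$ equals $\frac12R_{ijkl}$. Hence \eqref{monomial} gives
\begin{align*}
[F_1]&=\tfrac12\langle\Rc,P\rangle,\\
[F_2]&=-\tfrac12(R_{ijkl}+R_{ilkj})X_{ijpq}X_{klpq}=-\tfrac34I_1,\\
[F_3]&=-\tfrac12(2R_{ikjl}-R_{ijkl})X_{ipkq}X_{jplq}=-\tfrac14I_1+\tfrac12I_2.
\end{align*}
The form $\cA=4F_1+4F_2-8F_3$ therefore satisfies
\begin{equation} \label{AQ}
[\cA]=2\langle\Rc,P\rangle-I_1-4I_2=\cQ(R,X),
\end{equation}
which is the formula of \cite{FL2}.

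Next, for $A,B\in S^2(V)$ let
\[
\Gamma_{A,B}(h)=\langle A,h\rangle\langle B,h\rangle+2\tr(AhBh)=A_{ij}B_{kl}(h_{ij}h_{kl}+h_{ik}h_{jl}+h_{il}h_{jk}).
\]
When \eqref{monomial} is applied to the last expression, the six terms cancel in pairs, so $[\Gamma_{A,B}]=0$. Diagonalizing $h$ and using \eqref{Fdiag} and \eqref{Ydef}, we find
\[
\Gamma(h):=\sum_{p,q}\Gamma_{Y^{pq},Y^{pq}}(h)=|\hX h|^2+2F_3(h)-\tfrac12F_2(h).
\]
Consider the following form on $S^2(V)$:
\[
\tilde\cB=\frac{n+2}{2}\,\cA+(n+4)\,\Gamma-3\,\Gamma_{g,P}+\frac{3|X|^2}{2(n+2)}\,\Gamma_{g,g}.
\]
By \eqref{AQ}, $[\tilde\cB]=\frac{n+2}{2}\cQ(R,X)$. On trace-free tensors $\Gamma_{g,P}=2F_1$ and $\Gamma_{g,g}(h)=2|h|^2$, so $\tilde\cB$ restricts to $\cB$. Moreover, $F_r(g,h)=\langle P,h\rangle$ for $r=1,2,3$ and all $h\in S^2(V)$. Thus
\begin{gather*}
\cA(g,h)=0,\qquad \Gamma(g,h)=\tfrac32\langle P,h\rangle,\qquad \Gamma_{g,g}(g,h)=(n+2)\tr h,\\
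\Gamma_{g,P}(g,h)=\tfrac{n+4}{2}\langle P,h\rangle+\tfrac12|X|^2\tr h,
\end{gather*}
and therefore $\tilde\cB(g,\cdot)=0$. Computing $[\tilde\cB]$ in the basis $\{g/\sqrt n,h^1,\dots,h^N\}$ now gives the first identity.

For the second, apply the first to the curvature tensor of the unit sphere, for which every orthonormal basis of $S^2_0(V)$ is an eigenbasis with $\nu_a=1$. In that case $I_1=2|X|^2$ and $I_2=-\frac12|X|^2$, so $\cQ=2(n-1)|X|^2$.
\end{proof}

\subsection{Bounds for the weights}
Let $h=\operatorname{diag}(a_1,\dots,a_n)$ with $\sum a_i=0$ and $\sum a_i^2=1$. From \eqref{Fdiag}, \eqref{B0def} and the symmetries of $X$,
\begin{equation} \label{B0diag}
\cB_0(h)=\sum_{i,j,k,l}\omega_{ijkl}X_{ijkl}^2+(n+4)|\hX h|^2,
\end{equation}
where
\begin{equation} \label{omega}
\begin{split}
\omega_{ijkl}={}&\frac{3n}{32}(a_i+a_j+a_k+a_l)^2+\frac{11n}{32}(a_i+a_j-a_k-a_l)^2\\
&+\frac{n-8}{16}\big[(a_i-a_j)^2+(a_k-a_l)^2\big].
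\end{split}
\end{equation}
Indeed, without their coefficients the three terms contribute $4F_1+4F_2+8F_3$, $4F_1+4F_2-8F_3$ and $4F_1-4F_2$.

\begin{proposition} \label{bounds}
Let $n\geq5$, and let $h\in S^2_0(V)$ have unit length. Then
\begin{align}
4F_1(h)&\leq|X|^2+4|\hX h|^2, \label{est1}\\
\cB_0(h)&\leq\big(n-\tfrac12\big)|X|^2. \label{est2}
\end{align}
\end{proposition}

\begin{proof}
We work in an eigenbasis of $h$; from now on all sums are written explicitly. As in \cite{LP}, sort the components of $X$ into groups:
\begin{itemize}
\item for each set of four distinct indices, the components with these indices;
\item for each pair $p<q$, the components $\pm X_{ipiq}$ with $i\neq p,q$;
\item all components $\pm X_{ijij}$.
\end{itemize}
Retaining one group and setting the others to zero gives an algebraic Weyl tensor. Since $(\hX h)_{pq}=-\sum_iX_{ipiq}a_i$, different groups contribute to different entries of $\hX h$. Both sides of \eqref{est1} and \eqref{est2} are thus additive over the groups, and we may assume that $X\neq0$ consists of a single group.

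\smallskip
\noindent{\em Case 1: four distinct indices,} say $1,2,3,4$. Here $4F_1=(a_1^2+\dots+a_4^2)|X|^2$, which gives \eqref{est1}, and $\hX h=0$. The numbers $x_1=X_{1234}$, $x_2=X_{1342}$, $x_3=X_{1423}$ have sum zero, so $f_r=x_r^2/(x_1^2+x_2^2+x_3^2)\leq\frac23$. Let
\begin{align*}
u_0&=\tfrac12(a_1+a_2+a_3+a_4), & u_1&=\tfrac12(a_1+a_2-a_3-a_4),\\
u_2&=\tfrac12(a_1+a_3-a_4-a_2), & u_3&=\tfrac12(a_1+a_4-a_2-a_3).
\end{align*}
Then $\sum_{r=0}^3u_r^2\leq1$ and $\omega_{1234}=\frac{3n}{8}u_0^2+\frac{11n}{8}u_1^2+\frac{n-8}{8}(u_2^2+u_3^2)$. Permuting $u_1,u_2,u_3$ cyclically gives $\omega_{1342}$ and $\omega_{1423}$. Hence
\[
\frac{\cB_0}{|X|^2}=\frac{3n}{8}u_0^2+\sum_{r=1}^3\Big(\frac{n-8}{8}+\frac{5n+4}{4}f_r\Big)u_r^2\leq\frac{23n-8}{24}\leq n-\frac12.
\]

\smallskip
\noindent{\em Case 2: three distinct indices.} We may take $(p,q)=(1,2)$. Put $x_i=X_{i1i2}$ for $i\geq3$, so that $\sum x_i=0$, and normalize by $\sum x_i^2=1$. Then $|X|^2=8$ and $|\hX h|^2=2(\sum x_ia_i)^2$. Inequality \eqref{est1} follows from
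\begin{align*}
\frac{|X|^2+4|\hX h|^2-4F_1}{|X|^2}&=\sum_{i\geq3}a_i^2+\Big(\sum_{i\geq3}x_ia_i\Big)^2-2\sum_{i\geq3}x_i^2a_i^2\\
&=\sum_{3\leq i<k}(x_ia_k+x_ka_i)^2.
\end{align*}
For \eqref{est2}, let $t=\frac12(a_1+a_2)$ and $z_i=a_i+\frac{2t}{n-2}$ for $i\geq3$, and set
\[
D=\tfrac12(a_1-a_2)^2,\qquad Z=\sum_{i\geq3}z_i^2,\qquad T=\frac{2n}{n-2}\,t^2.
\]
Then $\sum z_i=0$ and $D+Z+T=1$. In particular $(n-2)z_i^2\leq(n-3)Z$, and $(\sum x_ia_i)^2=(\sum x_iz_i)^2\leq Z$. Substituting in \eqref{omega} and using $\frac n2z_it\leq\frac{n-2}{8}z_i^2+\frac n4T$, we get
\begin{align*}
\omega_{i1i2}&=\frac{3n-2}{4}D+\frac{n-2}{2}z_i^2+\frac n2z_it+\frac{n-6}{4}T\\
&\leq\frac{3n-2}{4}D+\frac{5(n-3)}{8}Z+\frac{n-3}{2}T.
\end{align*}
Consequently,
\begin{align*}
\frac{\cB_0}{|X|^2}&=\sum_{i\geq3}x_i^2\,\omega_{i1i2}+\frac{n+4}{4}\Big(\sum_{i\geq3}x_ia_i\Big)^2\\
&\leq\frac{3n-2}{4}D+\frac{7(n-1)}{8}Z+\frac{n-3}{2}T\leq n-\frac12.
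\end{align*}

\smallskip
\noindent{\em Case 3: two distinct indices.} The matrix $K_{ij}=X_{ijij}$ is symmetric, with zero diagonal and zero row sums. Normalize by $\sum_{i,j}K_{ij}^2=1$, and put
\[
v_i=\sum_jK_{ij}a_j,\quad \alpha=\sum_{i,j}K_{ij}^2a_i^2,\quad \beta=\sum_{i,j}K_{ij}^2a_ia_j,\quad \sigma=\sum_iv_i^2.
\]
Then $\sum v_i=0$, $|X|^2=2$, $F_1=2\alpha$, $|\hX h|^2=\sigma$, and
\begin{equation} \label{case3}
\frac{\cB_0}{|X|^2}=(n-2)\alpha+\frac{n+4}{2}(\beta+\sigma).
\end{equation}
We derive three linear inequalities for $\alpha,\beta,\sigma$; compare the matrix inequality in \cite[Section 3]{LP}, where the second one appears.

First, $v_i=\sum_{j\neq i}K_{ij}\big(a_j+\frac{a_i}{n-1}\big)$, so $v_i^2\leq\big(1-\frac{n}{n-1}a_i^2\big)\sum_jK_{ij}^2$ by the Cauchy--Schwarz inequality. Summing over $i$,
\begin{equation} \label{C1}
n\alpha+(n-1)\sigma\leq n-1.
\end{equation}
Second, $\sum_{i,j}\big(K_{ij}(a_j-a_i)-\frac1n(v_i-v_j)\big)^2=2(\alpha-\beta)-\frac2n\sigma$, so
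\begin{equation} \label{C2}
-\alpha+\beta+\frac{\sigma}{n}\leq0.
\end{equation}
Third, for distinct $i,j,k$ define
\begin{align*}
t_{ij}&=K_{ij}(a_i+a_j), & T_{ijk}&=K_{ij}a_k+K_{jk}a_i+K_{ki}a_j,\\
u_{ij}&=t_{ij}-\frac{v_i+v_j}{2(n-3)}, & U_{ijk}&=u_{ij}+u_{jk}+u_{ki}.
\end{align*}
We have $\sum_{j\neq i}t_{ij}=v_i$ and $\sum_{j\neq i}u_{ij}=\frac{n-4}{2(n-3)}v_i$, and
\[
\sum_{k\neq i,j}T_{ijk}=-2t_{ij},\qquad \sum_{k\neq i,j}U_{ijk}=(n-4)t_{ij}.
\]
Let $\tau=\sum_{i\neq j}u_{ij}t_{ij}=2(\alpha+\beta)-\frac{\sigma}{n-3}$. Summing over ordered triples of distinct indices gives
\begin{gather*}
\sum T_{ijk}^2=3(1-2\alpha)+6(\sigma-\alpha)=3(1-4\alpha+2\sigma),\\
\sum T_{ijk}U_{ijk}=-6\tau,\qquad \sum U_{ijk}^2=3(n-4)\tau.
\end{gather*}
The first of these formulas proves \eqref{est1}. Expanding $\sum\big((n-4)T_{ijk}+2U_{ijk}\big)^2\geq0$ and dividing by $3(n-4)$ yields $4\tau\leq(n-4)(1-4\alpha+2\sigma)$, that is,
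\begin{equation} \label{C3}
4(n-2)\alpha+8\beta-\Big(2n-8+\frac{4}{n-3}\Big)\sigma\leq n-4.
\end{equation}
Now add \eqref{C1}, \eqref{C2} and \eqref{C3} with the positive coefficients
\[
\frac{5n+8}{6n},\qquad\frac{3n^2+4n+16}{6n},\qquad\frac{n-2}{6n},
\]
respectively. The result is
\[
(n-2)\alpha+\frac{n+4}{2}(\beta+\sigma)+\frac{n-4}{n}\Big(1+\frac{2}{n(n-3)}\Big)\sigma\leq n-\frac12.
\]
Since $\sigma\geq0$, this and \eqref{case3} give \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
We may assume $|X|=1$. Let $h\in S^2_0(V)$ have unit length, and put $\kappa=\max\{0,\frac{8-n}{8}\}$. By \eqref{omega}, $\omega_{ijkl}\geq-\kappa(a_i^2+a_j^2+a_k^2+a_l^2)$. Hence \eqref{B0diag} and \eqref{est1} give
\[
\cB_0(h)\geq-4\kappa F_1(h)+(n+4)|\hX h|^2\geq-\kappa.
\]
Combining this with \eqref{Bdef} and \eqref{est2}, we obtain
\begin{equation} \label{twosided}
\min\Big\{\frac{3}{n+2},\,\frac{(n-2)(n-4)}{8(n+2)}\Big\}\leq\cB(h)\leq n-\frac{n-4}{2(n+2)}.
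\end{equation}
For $n\geq5$ both bounds lie strictly between $0$ and $n$. So there is $\theta=\theta(n)\in(0,1)$ for which the numbers
\[
b_a=\frac{\cB(h^a)-2\theta}{1-\theta}
\]
lie in $[0,n]$. By Proposition \ref{identity}, $\sum b_a=2N=nk_n$ and
\begin{equation} \label{split}
\frac{n+2}{2}\cQ(R,X)=2\theta N\bar\nu+(1-\theta)\sum_ab_a\nu_a.
\end{equation}
Lemma \ref{weight}, with $\Pi h^a=\frac{b_a}{n}h^a$, shows that $\sum b_a\nu_a\geq n\Sigma_{k_n}\geq0$. Since $\bar\nu=\frac{S}{n(n-1)}$, the theorem holds with $\varepsilon_n=2\theta/n$.
\end{proof}

\section{Dimension four: the equality case} \label{Sec4}

Let $n=4$ and orient $V$. Let $\lambda_1\leq\lambda_2\leq\lambda_3$ and $\mu_1\leq\mu_2\leq\mu_3$ be the eigenvalues of $W^+$ and $W^-$ acting on two-forms. Then $|W|^2=4\sum(\lambda_i^2+\mu_i^2)$, and the curvature term in \eqref{Bochner} is (see \cite{Der83})
\begin{equation} \label{Q4}
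\cQ(R,W)=2S\sum_i(\lambda_i^2+\mu_i^2)-24\sum_i(\lambda_i^3+\mu_i^3).
\end{equation}
We need the normal form of \cite[Section 4]{CGT}, which we state for a basis of unit tensors.

\begin{proposition}[Cao--Gursky--Tran] \label{normal}
There is an orthonormal basis $\{h^{ij}\}_{1\leq i,j\leq3}$ of $S^2_0(V)$ such that
\[
\hR(h^{ij},h^{ij})=\frac{S}{12}-\lambda_i-\mu_j.
\]
The matrix of $\hR$ in this basis is diagonal if and only if $R$ is Einstein. The entries $\hR(h^{ij},h^{il})$ with $j\neq l$ always vanish.
\end{proposition}

Set $\delta=S-6\max\{\lambda_3,\mu_3\}$. This does not depend on the orientation.

\begin{proposition} \label{four}
Suppose $n=4$ and $\hR$ is $\frac92$-non-negative. Then:
\begin{enumerate}
\item $\delta\geq0$ and $\cQ(R,W)\geq\frac12\delta|W|^2$;
\item if $\delta=0$, then $R$ is a non-negative multiple of a Fubini--Study curvature tensor;
\item $\delta+\rho\geq c\,|W|$ for a universal constant $c>0$.
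\end{enumerate}
\end{proposition}

\begin{proof}
Choose the orientation so that $\lambda_3\geq\mu_3$. Define $\Pi h^{3j}=h^{3j}$, and $\Pi h^{ij}=\frac14h^{ij}$ for $i=1,2$. Then $\tr\Pi=\frac92$, so Lemma \ref{weight} and Proposition \ref{normal} give
\[
0\leq\Sigma_{9/2}\leq\tr(\Pi\hR)=\frac38S-\frac94\lambda_3=\frac38\delta.
\]
Since $\sum\lambda_i=0$, we have $\sum\lambda_i^3=3\lambda_1\lambda_2\lambda_3\leq\frac34\lambda_3^3\leq\frac12\lambda_3\sum\lambda_i^2$, and likewise for the $\mu_i$. Inserting this in \eqref{Q4} proves (1).

If $\delta=0$, then equality holds in Lemma \ref{weight}. The six tensors $h^{ij}$ with $i=1,2$ are therefore eigenvectors of $\hR$ with a common eigenvalue. By Proposition \ref{normal}, $R$ is Einstein, $\lambda_1=\lambda_2$, and $\mu_1=\mu_2=\mu_3=0$. So $W^-=0$ and $W^+$ has eigenvalues $-\frac{S}{12},-\frac{S}{12},\frac S6$, which proves (2).

By Lemma \ref{basic}, the $\frac92$-non-negative tensors with $S=1$ form a compact set on which $\rho\geq0$. On this set $\delta=0$ forces $\rho=\frac14$, so $\delta+\rho$ has a positive minimum. Homogeneity and the bound $|W|\leq|R|\leq CS$ give (3).
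\end{proof}

\section{Manifolds with harmonic Weyl tensor} \label{Sec5}

We now apply the pointwise estimates to prove the global theorems. To avoid any assumption at infinity we use the following Liouville theorem.

\begin{lemma} \label{Liouville}
Let $(M^n,g)$ be complete and non-compact with $\Rc\geq0$. Suppose that $f\geq0$ is smooth and that, for some constant $c>0$,
\[
\Delta f\geq0\qquad\text{and}\qquad\Delta f\geq(c\sqrt f-\rho)f.
\]
Then $f\equiv0$.
\end{lemma}

\begin{proof}
Suppose not, and fix $r\geq1$. There is a point $p$ such that $f(p)>0$ and $f\leq2f(p)$ on $B(p,2rf(p)^{-1/4})$. Otherwise we could find a sequence along which $f$ at least doubles at each step, with summable distances between consecutive points, contradicting completeness. The hypotheses are unchanged if we replace $g$ by $f(p)^{1/2}g$ and $f$ by $f/f(p)$. So we may assume $f(p)=1$ and $f\leq2$ on $B(p,2r)$. Write $B=B(p,r)$ and $|\cdot|$ for volume, and let $C$ denote constants depending only on $n$ and $c$.

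The mean value inequality of Li and Schoen \cite{LS84} for non-negative subharmonic functions states that $f(p)^2\leq C(n)|B|^{-1}\int_Bf^2$. Hence there is $\tau=\tau(n)>0$ such that $\Omega=\{x\in B:f(x)\geq\tau\}$ satisfies $|\Omega|\geq\tau|B|$. Put $b=\frac c2\sqrt\tau$, and divide $\Omega$ into $\Omega_1=\Omega\cap\{\rho<b\}$ and $\Omega_2=\Omega\cap\{\rho\geq b\}$.

On $\Omega_1$ we have $\Delta f\geq b\tau$. The function $u=3-f$ takes values in $[1,3]$ on $B(p,2r)$. Let $\varphi$ be a Lipschitz function equal to $1$ on $B$ and to $0$ outside $B(p,2r)$, with $|\nabla\varphi|\leq1/r$. Integration by parts and volume comparison give
\[
\int\frac{\varphi^2}{u}\Delta f=\int\Big(\frac{2\varphi}{u}\langle\nabla\varphi,\nabla u\rangle-\frac{\varphi^2}{u^2}|\nabla u|^2\Big)\leq\int|\nabla\varphi|^2\leq\frac{2^n}{r^2}|B|.
\]
As $\Delta f\geq0$ everywhere, it follows that $|\Omega_1|\leq Cr^{-2}|B|$.

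To estimate $|\Omega_2|$, use non-compactness to choose $o$ with $d(o,p)=3r$. Let $\gamma$ be a unit speed geodesic from $o$, and let $T$ be the smaller of $4r$ and its cut distance. Then $\gamma|_{[0,T]}$ can meet $B$ only at times $t\geq2r$. If $T\geq2$, the second variation formula, with a piecewise linear test function equal to $1$ on $[1,T-1]$, gives $\int_1^{T-1}\rho(\gamma(t))\,dt\leq2(n-1)$. So $\gamma|_{[0,T]}$ spends time at most $2+2(n-1)/b$ in $\Omega_2$. Let $J(t)$ be the volume density along $\gamma$ in polar coordinates at $o$. Since $J(t)/t^{n-1}$ is non-increasing,
\[
J(t)\leq\frac nt\int_0^tJ\leq\frac{n}{2r}\int_0^TJ\qquad\text{for }2r\leq t\leq T.
\]
Integrating over all directions at $o$, we find $|\Omega_2|\leq Cr^{-1}|B(o,4r)|\leq7^nCr^{-1}|B|$.

Altogether $\tau\leq C/r$, which is false when $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $f=|W|^2$. By Lemma \ref{basic}, $\Rc\geq0$ and $\sqrt f\leq CS$. Formula \eqref{Bochner} and Theorem \ref{Main3} then give $\Delta f\geq2\varepsilon_nSf\geq cf^{3/2}$ with $c=c(n)>0$. Thus $f\equiv0$, by the maximum principle if $M$ is compact and by Lemma \ref{Liouville} if it is not. The last statement is Theorem \ref{CH}.
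\end{proof}

\begin{proof}[Proof of Theorem \ref{Main5}]
Again $\Rc\geq0$, and by Theorem \ref{CH} we may assume that $f=|W|^2$ is not identically zero. By \eqref{Bochner} and Proposition \ref{four},
\[
\Delta f\geq2|\nabla W|^2+\delta f,\qquad\delta\geq\max\{0,c\sqrt f-\rho\}.
\]
Lemma \ref{Liouville} shows that $M$ is compact. Integrating, we find $\nabla W=0$ and $\delta f=0$. So $f$ is a positive constant and $\delta\equiv0$. By Proposition \ref{four}(2), $g$ is Einstein, hence locally symmetric, and it has the curvature tensor of a Fubini--Study metric. Its universal cover is therefore homothetic to $\CP^2$. Every self-map of $\CP^2$ has a fixed point, so the covering is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Suppose $\hR$ is $k_n$-non-negative. The scalar curvature is constant, and by Lemma \ref{basic} either $g$ is flat or $S>0$. Assume that $S>0$ and that $(M,g)$ is neither $\CP^2$ nor a quotient of a cylinder. By Theorem \ref{Main2} if $n\geq5$, Theorem \ref{Main5} if $n=4$, and Theorem \ref{CH} if $n=3$, it is globally conformal to $\mathbb{R}^n$ or to a spherical space form.

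In the first case $g=u^{4/(n-2)}|dx|^2$, where $u>0$ solves $-\Delta u=\frac{n-2}{4(n-1)}S\,u^{\frac{n+2}{n-2}}$ on $\mathbb{R}^n$. By Caffarelli--Gidas--Spruck \cite{CGS}, every such metric is a round sphere with one point removed. This contradicts completeness.

In the second case we use Obata's theorem \cite{Oba71}: a metric of constant scalar curvature on a closed manifold which is conformal to an Einstein metric is itself Einstein. Being also locally conformally flat, $g$ has constant curvature.

Finally, flat manifolds, cylinders and $\CP^2$ all have $\Sigma_{k_n}=0$ (see Section \ref{Examples}), so they are excluded when $\hR$ is $k_n$-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
For $n\geq8$ the lower bound in \eqref{twosided} is $\frac{3}{n+2}$, which exceeds $\frac{2}{n+1}$. After decreasing $\theta$ we may therefore assume $\frac{2}{n+1}\leq b_a\leq n$. The numbers
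\[
w_a=\frac{(n+1)b_a-2}{2N}
\]
then lie in $[0,1]$ and have sum $n$. By Lemma \ref{weight} and \eqref{cone},
\[
\sum_ab_a\nu_a=\frac{2N}{n+1}\Big(\bar\nu+\sum_aw_a\nu_a\Big)\geq\frac{2N}{n+1}(\bar\nu+\Sigma_n)\geq0.
\]
So \eqref{split} gives the conclusion of Theorem \ref{Main3}. For $n\geq5$, the proofs of Theorem \ref{Main2} and of the non-negative case of Theorem \ref{Main1} use the curvature hypothesis only through this conclusion and Lemma \ref{basic}.
\end{proof}

\subsection{Examples} \label{Examples}
We conclude with examples which show that the hypotheses and the lists of models cannot be improved.

\medskip
\noindent{\bf 1.} $S^{n-1}\times S^1$ with the product metric. The eigenvalues of $\hR$ are $-\frac{n-2}{n}$, $0$ and $1$, with multiplicities $1$, $n-1$ and $N-n$; see \cite{Li24}. Thus $\Sigma_k=k-k_n$ for $k\geq n$. The curvature is parallel, so $k_n$ cannot be increased in Question \ref{FLDQ}.

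\medskip
\noindent{\bf 2.} Warped products $dt^2+\phi(t)^2g_{S^{n-1}}$ with $S=(n-1)(n-2)$. The differential equation for $\phi$ has non-constant periodic solutions arbitrarily close to $\phi\equiv1$. They give locally conformally flat metrics on $S^1\times S^{n-1}$ with harmonic curvature and non-parallel Ricci tensor; see \cite{Der82}. Given $k>k_n$, those close enough to the product are $k$-positive. Hence local symmetry fails as soon as $k$ exceeds $k_n$.

\medskip
\noindent{\bf 3.} The paraboloid of revolution in $\mathbb{R}^{n+1}$. Its radial and tangential sectional curvatures satisfy $0<a\leq b$. Its curvature tensor is $a$ times that of the unit sphere plus $b-a$ times that of the cylinder, so $\Sigma_{k_n}=k_na>0$. The metric is complete and conformal to $\mathbb{R}^n$, so this case of Theorem \ref{Main2} occurs even when $\hR$ is $k_n$-positive.

\medskip
\noindent{\bf 4.} $\CP^2$ with the Fubini--Study metric. By Proposition \ref{normal}, $\hR$ has the eigenvalue $-\frac{S}{12}$ with multiplicity three and $\frac S6$ with multiplicity six. Hence $\Sigma_{9/2}=0$.

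\end{document}
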